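\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eexp}{\mathfrak E}
\newcommand{\Fexp}{\mathfrak F}
\newcommand{\Gexp}{\mathfrak G}
\newcommand{\Pscr}{\mathscr P}
\newcommand{\Sscr}{\mathscr S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Sharp design conditions for asymptotic equivalence of regression and Gaussian white noise,\\ and the sphere packing problem}
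\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sampling points, and how few of them, make regression on a sphere or on any compact Riemannian manifold asymptotically equivalent to Gaussian white noise. First, we compute the deficiency between two arbitrary Gaussian shift experiments over a ball in a Hilbert space, or in a Banach space of type $2$, up to a power of the logarithm of its own value. This gives a necessary and sufficient condition for asymptotic equivalence that applies to every fixed design. Second, for band-limited and analytic classes of effective dimension $D$, equivalence can be attained with $(\kappa_d+\varepsilon)D$ distinct sampling sites and cannot be attained with $(\kappa_d-\varepsilon)D$. The constant $\kappa_d$ depends only on the dimension $d$ of the manifold. It lies between the reciprocals of the Cohn--Elkies bound and of the best lattice packing density. In particular, $\kappa_8=384/\pi^4$, $\kappa_{24}=12!/\pi^{12}$ and $1.1026\le\kappa_2\le1.1027$. Without repeated measurements, the same bounds govern the sample size at which regression becomes fully efficient.
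\end{abstract}

\section{Introduction}

Temperature, gravity and magnetic fields are recorded at finitely many locations on the Earth. Similar data on spheres and rotation groups arise in imaging and crystallography. In such applications the experimenter has to decide where to measure, and each additional site has a cost. We consider the model
\begin{equation}\label{eq:reg}
 Z_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $f$ belongs to a class $\Theta$ of continuous functions on a compact $d$-dimensional Riemannian manifold $M$, the main example being the sphere $\mathbb S^d$. The errors $\epsilon_i$ are independent standard Gaussian, and $\sigma>0$ is fixed and known. The design $\XX=(x_1,\dots,x_n)$ is deterministic and may contain repetitions. Its distinct points are called \emph{sites}, and $N(\XX)$ is their number. The continuous counterpart of \eqref{eq:reg} is
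\begin{equation}\label{eq:wn}
 \mathrm dZ(x)=f(x)\dd\mu(x)+\frac{\sigma}{\sqrt n}\dd W(x),
\end{equation}
with the normalized volume $\mu$ and standard Gaussian white noise $\mathrm dW$. We write $\Fexp_n$ and $\Gexp_n$ for the experiments \eqref{eq:reg} and \eqref{eq:wn}.

The asymptotic equivalence of these experiments, in the sense of Le Cam, was discovered by Brown and Low \cite{BL96} for regular designs on an interval. Rohde \cite{Roh04} treated Sobolev classes, and Rei\ss{} \cite{Rei08} multivariate grids and random designs. Kroll \cite{Kro25} proved equivalence on $\mathbb S^d$ for spherical $t$-designs and for uniform random designs. He also showed that the smoothness thresholds for fixed designs cannot be lowered, as \cite{BZ98} had done on the interval. These theorems are sharp in the smoothness, but their assumptions on the design are only sufficient.

The results of \cite{Kro25} therefore raise two questions. The first is which pairs $(\XX,\Theta)$ actually give equivalence. The second comes from a peculiarity of the sphere. On a cube, a grid with one point per relevant Fourier coefficient is enough. On $\mathbb S^d$ with $d\ge2$, the designs in \cite{Kro25} must have more points than coefficients, and the existence theorem \cite{BRV13} on which they rest does not determine the best factor. How much oversampling is really needed?

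Our first result answers the first question for all Hilbert balls, and more generally for balls in spaces of type $2$. These include the Sobolev spaces $H^s_2$ and the Besov spaces $B^s_{r,q}$ with $2\le r,q<\infty$. Equivalence holds if and only if there are \emph{linear} maps between the two observation spaces, one in each direction, with two properties. Their bias is $o(n^{-1/2})$, and the amounts by which their singular values exceed one tend to zero in $\ell^2$. Thus non-linear Markov kernels never help. We obtain this from a dimension-free estimate for two arbitrary Gaussian shift experiments. For unrestricted linear parameter spaces, the comparison of such experiments is classical \cite{HT74,Tor91}. We are not aware of an earlier general lower bound on bounded parameter sets that matches the upper bound. In spirit, the result is a counterpart for the Le Cam deficiency of the near-optimality of linear estimators \cite{DLM90,JN18}.

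Our second result answers the second question for band-limited and analytic classes. The required number of sites per coefficient converges to a constant $\kappa_d$ that is the same for all manifolds of dimension $d$. In dimensions $8$ and $24$ it equals the reciprocal of the optimal sphere packing density. On $\mathbb S^2$ it agrees with this reciprocal to within $10^{-4}$, so about ten percent oversampling is necessary and sufficient. For comparison, the efficient spherical designs of \cite{Wom18} have about $t^2/2$ points, which is twice the number of coefficients. A recent existence theorem guarantees designs with $54t^2$ points \cite{XX26}.

Several ideas behind the second result have a history. Petersen and Middleton \cite{PM62} related lattice sampling of band-limited functions on $\R^d$ to lattice packings. Necessary density conditions go back to Beurling and Landau \cite{Lan67} and were transferred to spheres and manifolds in \cite{Mar07,OP12}. They concern stable reconstruction, for which the critical oversampling factor on the sphere is $1$ \cite{MO10}. Linear programming bounds for exact spherical designs were developed in \cite{DGS77,Yud97}; see \cite{Sal26} for recent progress. We use the Euclidean linear program of Cohn and Elkies \cite{CE03}.

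Section~\ref{s:prelim} collects background material. Section~\ref{s:arbitrary} contains the criterion for arbitrary designs. Designs of minimal size are the subject of Section~\ref{s:minimal}, and Section~\ref{s:non} gives the matching non-equivalence theorem. Section~\ref{s:disc} discusses what remains open. The proofs are in Section~\ref{s:proofs}.

\subsubsection*{Notation}
The letters $c,C$ denote positive constants, and $u\lesssim v$ means $u\le Cv$. They are universal in Theorem~\ref{thm:general} and its proof. Elsewhere they may depend on $M$ and on other fixed quantities. For operators, $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. For functions on $M$, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$. We equip $\R^n$ with the corresponding norm $\|\cdot\|_n$. The open centered ball of radius $R$ in $\R^d$ is $B_R$, Lebesgue measure is $|\cdot|$, and $\widehat F(\xi)=\int e^{-i\langle\xi,z\rangle}F(z)\dd z$.

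\section{Preliminaries}\label{s:prelim}

\subsection{Eigenfunctions}
The manifold $M$ is smooth, connected and without boundary. Let $(Y_j)$ be a real orthonormal basis of $L^2(\mu)$ with $-\Delta_MY_j=\lambda_j^2Y_j$ and $\lambda_j\ge0$. Put $\Pscr_L=\operatorname{span}\{Y_j:\lambda_j\le L\}$, with dimension $D(L)$ and orthogonal projection $\Pi_L$. On the sphere these are the spaces of spherical polynomials. Rescaling the metric multiplies all $\lambda_j$ by a constant, so we may assume that $M$ has volume one.

We use two known facts. With $\omega_d=|B_1|/(2\pi)^d$, the local Weyl law \cite{Hor68} states that
\begin{equation}\label{eq:weyl}
 \sum_{\lambda_j\le L}Y_j(x)^2=(1+o(1))\,\omega_dL^d\quad\text{uniformly in }x\in M.
\end{equation}
In particular $D(L)\sim\omega_dL^d$. Further, if $\varphi\in C_c^\infty(\R)$ is even, then for every $k$ and all $L\ge1$,
\begin{equation}\label{eq:kernel}
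 \Big|\sum_j\varphi(\lambda_j/L)Y_j(x)Y_j(y)\Big|\le C_kL^d\,(1+L\dist(x,y))^{-k};
\end{equation}
see \cite[Theorem~3.4]{CKP12}.

The information matrix of a measure $w$ on $M$ is $G_L(w)=(\int Y_jY_k\dd w)_{\lambda_j,\lambda_k\le L}$, viewed as an operator on $\Pscr_L$. We write $G_L(\XX)$ when $w$ is the empirical measure of $\XX$.

\subsection{Asymptotic equivalence of statistical experiments}
For experiments $\Eexp=(P_\theta)_{\theta\in\Theta}$ and $\Eexp'=(Q_\theta)_{\theta\in\Theta}$, the deficiency is
\[
 \delta(\Eexp,\Eexp')=\inf_{\mathsf K}\sup_{\theta\in\Theta}V(\mathsf KP_\theta,Q_\theta),
\]
where $\mathsf K$ ranges over Markov kernels and $V$ is the total variation distance. The Le Cam distance $\Delta$ is the larger of the two deficiencies. Asymptotic equivalence means $\Delta\to0$. The triangle inequality gives, for all $\theta,\theta'\in\Theta$,
\begin{equation}\label{eq:twopoint}
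 2\delta(\Eexp,\Eexp')\ge V(Q_\theta,Q_{\theta'})-V(P_\theta,P_{\theta'}).
\end{equation}

\subsection{Gaussian shift experiments}
Let $X$ be a separable Banach space, $\Theta\subset X$, and $a\colon X\to H$ a bounded linear map into a separable Hilbert space. In the experiment $\Eexp_a$ one observes $Y=a\theta+\xi$, where $\xi$ is standard white noise on $H$. The laws under $\theta$ and $\theta'$ have total variation distance $2\Phi(\|a\theta-a\theta'\|/2)-1$, where $\Phi$ is the standard normal distribution function.

The space $X$ has \emph{type $2$ with constant $\tau\ge1$} if $\Eb\|\sum_ig_iv_i\|^2\le\tau^2\sum_i\|v_i\|^2$ for all finite families $v_i\in X$ and independent standard Gaussian $g_i$. Hilbert spaces have $\tau=1$. Subspaces of $\ell^q(\ell^r)$ with $2\le r,q<\infty$ have type $2$, and so do the corresponding Besov spaces.

A centered Gaussian vector $Z$ in a normed space and a centered quadratic form $Q$ in a Gaussian vector satisfy
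\begin{equation}\label{eq:tails}
 \Pb\big(\|Z\|^2>t\,\Eb\|Z\|^2\big)\le Ce^{-ct},\qquad \Pb\big(|Q|>t(\Eb Q^2)^{1/2}\big)\le Ce^{-ct};
\end{equation}
see \cite[Chapter~3]{LT91}.

\subsection{Sphere packings}
Let $\varrho_d^{\rm lat}$ be the largest density of a lattice packing of balls in $\R^d$. The Cohn--Elkies bound \cite{CE03} is
\[
 \varrho_d^{\rm LP}=\inf_g\,|B_1|\,g(0)/\widehat g(0).
\]
The infimum is over continuous integrable $g\colon\R^d\to\R$ with $\widehat g\ge0$, $\widehat g(0)>0$ and $g(\xi)\le0$ for $|\xi|\ge2$. The two constants are equal to $1$ for $d=1$, to $\pi^4/384$ for $d=8$ \cite{Via17}, and to $\pi^{12}/12!$ for $d=24$ \cite{CKMRV17}. In the plane, $\varrho_2^{\rm lat}=\pi/\sqrt{12}$ and $\varrho_2^{\rm LP}\le0.28868\,\pi$ \cite{CE03}. For $d\to\infty$ one has $\varrho_d^{\rm LP}\le2^{-(0.599+o(1))d}$ \cite{CZ14}.

\section{Regression on arbitrary designs}\label{s:arbitrary}

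\subsection{A two-sided bound for the deficiency}
Let $a\colon X\to H_1$ and $b\colon X\to H_2$ be bounded and linear. The \emph{excess} of a bounded operator $T\colon H_1\to H_2$ is
\[
 \exc(T)=\inf\{\|T-U\|_{\HS}:\|U\|\le1\}.
\]
If $T$ is compact with singular values $s_j$, then $\exc(T)^2=\sum_j(s_j-1)_+^2$. Define
\[
 \Gamma(a,b)=\inf_T\Big\{\exc(T)+\sup_{\theta\in\Theta}\|Ta\theta-b\theta\|\Big\}.
\]

\begin{theorem}\label{thm:general}
Put $\delta=\delta(\Eexp_a,\Eexp_b)$. There is a universal constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] For every $\Theta\subset X$, we have $\delta\le C\,\Gamma(a,b)$.
\item[(b)] If $X$ has type $2$ with constant $\tau$ and $\Theta$ is a closed ball centered at $0$, then
\[
 \min\{1,\Gamma(a,b)\}\le C\tau\,\delta\log^{3/2}(e/\delta),
\]
where the right-hand side is $0$ for $\delta=0$.
\end{enumerate}
\end{theorem}

The logarithm involves only $\delta$. It does not involve the dimension, the radius of $\Theta$, or the operators.

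\subsection{The criterion for regression}
The experiments $\Fexp_n$ and $\Gexp_n$ correspond to the maps $f\mapsto\sigma^{-1}\sqrt n\,f|_\XX\in\R^n$ and $f\mapsto\sigma^{-1}\sqrt n\,f\in L^2(\mu)$. Theorem~\ref{thm:general} therefore has the following immediate consequence.

\begin{corollary}\label{cor:criterion}
Let $\Theta$ be a centered closed ball in a separable space of type $2$ that embeds continuously into $C(M)$. Let $(\XX_n)$ be any sequence of designs.
\begin{enumerate}
\item[(a)] $\delta(\Fexp_n,\Gexp_n)\to0$ if and only if there are linear maps $T_n\colon\R^n\to L^2(\mu)$ with
\[
 \exc(T_n)\to0\quad\text{and}\quad\sqrt n\,\sup_{f\in\Theta}\|f-T_n(f|_{\XX_n})\|\to0.
\]
\item[(b)] $\delta(\Gexp_n,\Fexp_n)\to0$ if and only if there are bounded linear maps $T_n'\colon L^2(\mu)\to\R^n$ with
\[
 \exc(T_n')\to0\quad\text{and}\quad\sqrt n\,\sup_{f\in\Theta}\|f|_{\XX_n}-T_n'f\|_n\to0.
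\]
\end{enumerate}
\end{corollary}

\begin{remark}
The corollary uses no structure of $M$ and holds on any domain. Interpolation on a grid \cite{Rei08} and hyperinterpolation on a spherical design \cite{Kro25} are choices of $T_n$ with excess zero. Exact cubature is, however, more than is needed. The designs of the next section exploit this.
\end{remark}

\section{Regression on designs of minimal size}\label{s:minimal}

\subsection{The oversampling constant}
Let $\Sscr_0$ be the space of real Schwartz functions on $\R^d$ whose Fourier transform has compact support in $B_1$. We call a positive Radon measure $\nu$ on $\R^d$ \emph{tight} if
\[
 \int F^2\dd\nu=\int F^2\dd z\qquad\text{for all }F\in\Sscr_0.
\]
The term is borrowed from tight frames. Define
\[
 m(R)=\min_{\nu\text{ tight}}\#(B_R\cap\supp\nu),\qquad \kappa_d=\sup_{R>0}\frac{m(R)}{\omega_d|B_R|}.
\]

\begin{proposition}\label{prop:kappa}
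For every $d\ge1$, we have $1/\varrho_d^{\rm LP}\le\kappa_d\le1/\varrho_d^{\rm lat}$. Consequently,
\[
 \kappa_1=1,\qquad 1.1026\le\kappa_2\le\frac{2\sqrt3}{\pi}<1.1027,\qquad\kappa_8=\frac{384}{\pi^4},\qquad\kappa_{24}=\frac{12!}{\pi^{12}},
\]
and $\kappa_d\ge2^{(0.599+o(1))d}$ as $d\to\infty$.
\end{proposition}

\subsection{Results for specific function classes}
We consider two settings. In both, $D(L_n)$ is the effective number of parameters.
\begin{itemize}
\item[(A)] \emph{Band-limited functions.} Here $\Theta=\Pscr_{L_n}$, where $L_n\to\infty$ and $D(L_n)^{3/2}=o(n)$.
\item[(B)] \emph{Analytic functions.} Here $\Theta=\{\sum_j\theta_jY_j:\sum_je^{2\gamma\lambda_j}\theta_j^2\le R_0^2\}$ with fixed $\gamma,R_0>0$, and $L_n=(\log n)/(2\gamma)$.
\end{itemize}
On $\mathbb S^2$, exponentially decaying coefficients are typical of potential fields whose sources lie at a distance from the sphere.

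\begin{theorem}\label{thm:sites}
In both settings and for every $\varepsilon>0$, there are designs $\XX_n$ with
\[
 \limsup_{n\to\infty}\frac{N(\XX_n)}{D(L_n)}\le\kappa_d+\varepsilon\qquad\text{and}\qquad\Delta(\Fexp_n,\Gexp_n)\to0.
\]
\end{theorem}

These designs repeat measurements at their sites. We next allow only one measurement per site. For $\Theta=\Pscr_L$, let $\eff_L(\XX)\in[0,1]$ be the smallest eigenvalue of $G_L(\XX)$. It is the largest $e$ such that regression on $\XX$ is at least as informative as white noise with noise level $\sigma/\sqrt{en}$ \cite{HT74}. It is also the $E$-efficiency of $\XX$ relative to $\mu$.

\begin{theorem}\label{thm:efficiency}
Let $L\to\infty$ and $n=n(L)$ with $\liminf n/D(L)>1/\varrho_d^{\rm lat}$. Then there are designs $\XX$ of $n$ distinct points with $\eff_L(\XX)\to1$.
\end{theorem}

\section{Asymptotic non-equivalence}\label{s:non}

The constant $\kappa_d$ cannot be lowered, however the sites and their multiplicities are chosen.

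\begin{theorem}\label{thm:non}\leavevmode
\begin{enumerate}
\item[(a)] Let $L\to\infty$ along a sequence, and let the designs $\XX=\XX(L)$ satisfy $\limsup N(\XX)/D(L)<\kappa_d$. Then
\[
 \limsup\,\eff_L(\XX)\le\limsup\,\big(\det G_L(\XX)\big)^{1/D(L)}<1.
\]
\item[(b)] In settings (A) and (B), if $\limsup N(\XX_n)/D(L_n)<\kappa_d$, then $\liminf\delta(\Fexp_n,\Gexp_n)>0$. In particular, the experiments are not asymptotically equivalent.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:sites} and~\ref{thm:non} show that $\kappa_dD(L_n)$ is the threshold for the number of sites in every dimension and on every manifold. For $d\in\{1,8,24\}$, Theorems~\ref{thm:efficiency} and~\ref{thm:non} show that $\kappa_dD(L)$ is also the threshold for the sample size at which full $E$- or $D$-efficiency is attainable. For $d=2$ they locate that threshold between $1.1026\,D(L)$ and $1.1027\,D(L)$.

\section{Discussion}\label{s:disc}

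The uniform distribution is an optimal approximate design for spherical harmonic regression \cite{DKSG19}. Our results say how many points are needed to realize it with asymptotically no loss. The nearly optimal designs consist of patches of a lattice whose dual is a densest lattice packing. On $\mathbb S^2$ the patches are hexagonal. Neither curvature nor topology affects the leading constant. Since $\kappa_d$ grows exponentially, sampling without loss is much more expensive in high dimension than stable reconstruction.

Several questions are not settled here. We do not know whether the logarithm in Theorem~\ref{thm:general} can be removed. Its lower bound does not cover H\"older balls or Besov balls with $r<2$. We have identified $\kappa_d$ in closed form only for $d=1,8,24$; the identity $\kappa_2=2\sqrt3/\pi$ follows from Proposition~\ref{prop:kappa} whenever the Cohn--Elkies bound is sharp in the plane. Finally, without repeated measurements we obtain full efficiency but not $\Delta\to0$, because the lattice patches overlap. The smallest sample size for two-sided equivalence with distinct points may exceed $\kappa_dD(L)$.

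\section{Proofs}\label{s:proofs}

The three lemmas used below are stated and proved in Section~\ref{s:aux}.

\subsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Upper bound.}
Let $T=U+E$ with $\|U\|\le1$. Since $\delta\le1$, we may assume $\|E\|_{\HS}\le1/8$. With an independent white noise $\xi'$ on $H_2$, put
\[
 Y'=TY+(I-UU^*)^{1/2}\xi'.
\]
In infinite dimension this is understood coordinatewise; the series defining the coordinates converge almost surely for every $\theta$. Then $Y'$ is Gaussian with mean $Ta\theta$ and covariance $I+S$, where $S=UE^*+EU^*+EE^*$ and $\|S\|_{\HS}\le3\|E\|_{\HS}\le1/2$. We have $s-\log(1+s)\le s^2$ for $s\ge-1/2$. Hence, on every finite set of coordinates, the Kullback--Leibler divergence of $Y'$ from $b\theta+\xi'$ is at most
\[
 \tfrac12\big(\|Ta\theta-b\theta\|^2+\|S\|_{\HS}^2\big).
\]
Pinsker's inequality gives (a).

\paragraph{Lower bound in finite dimension.}
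By rescaling the norm, we may take $\Theta$ to be the unit ball. The claim is trivial unless $\delta$ is smaller than a universal constant. Fix a small number $\varepsilon>\delta$ and a kernel $\mathsf K$ with error at most $\varepsilon$ on $\Theta$. Put $\ell=\log(1/\varepsilon)$ and $r=c/(\tau\sqrt\ell)$. Suppose first that $X,H_1,H_2$ are finite-dimensional.

Let $\pi$ be a probability measure on finitely many points $\theta_1,\dots,\theta_p\in\Theta$. Define $J\colon\R^p\to X$ by $Jz=r\sum_i\sqrt{\pi_i}\,z_i\theta_i$, and put
\[
 A_0=aJ,\quad B_0=bJ,\quad P=(I+A_0^*A_0+B_0^*B_0)^{-1},\quad A=A_0P^{1/2},\quad B=B_0P^{1/2}.
\]
The operators $P,A,B$ have norm at most one. Let $g$ be standard Gaussian in $\R^p$ and $\theta=JP^{1/2}g$. The law of $Jg$ is that of $\theta$ plus an independent centered vector. Jensen's inequality and the type $2$ property give $\Eb\|\theta\|^2\le\Eb\|Jg\|^2\le\tau^2r^2$. By \eqref{eq:tails}, $\Pb(\theta\notin\Theta)\le\varepsilon$ if $c$ is small enough.

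Apply $\mathsf K$ to $Y=Ag+\xi$ and call the result $Y'$. The law of $(g,Y')$ is within $2\varepsilon$ of the law of $(g,Bg+\xi')$ with independent standard Gaussian $\xi'$. Lemma~\ref{lem:prior} yields a contraction $U$ such that $Q=UA_0-B_0$ satisfies
\[
 \|QP^{1/2}\|_{\HS}\le\eta:=C\varepsilon\ell .
\]
We may assume $\eta\le1/2$. The identity $Q=QP(I+A_0^*A_0+B_0^*B_0)$ reads
\[
 Q=E_0+E_1A_0+E_2B_0,\qquad E_0=QP,\quad E_1=QP^{1/2}A^*,\quad E_2=QP^{1/2}B^*,
\]
and $\|E_i\|_{\HS}\le\eta$ for each $i$. Therefore $(I+E_2)B_0=(U-E_1)A_0-E_0$. For $T=(I+E_2)^{-1}(U-E_1)$ we get
\[
 TA_0-B_0=(I+E_2)^{-1}E_0,\qquad T-U=-(I+E_2)^{-1}(E_1+E_2U).
\]
It follows that
\[
 \exc(T)\le4\eta,\qquad\int\|Ta\theta-b\theta\|^2\dd\pi(\theta)=r^{-2}\|TA_0-B_0\|_{\HS}^2\le(2\eta/r)^2 .
\]
The set $\{T:\exc(T)\le4\eta\}$ is compact and convex. The integral is convex in $T$ and affine in $\pi$. By the minimax theorem, a single $T$ satisfies
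\begin{equation}\label{eq:goodT}
 \exc(T)\le4\eta,\qquad\sup_{\theta\in\Theta}\|Ta\theta-b\theta\|\le2\eta/r .
\end{equation}

\paragraph{Passage to infinite dimension.}
Let $X_k$ be increasing finite-dimensional subspaces with dense union. They have type $2$ with constant $\tau$. For parameters in $\Theta\cap X_k$, the projections of the observations onto $aX_k$ and $bX_k$ are sufficient, and the deficiency is at most $\delta$. We thus obtain operators $T_k=U_k+E_k$, extended by zero, with $\|U_k\|\le1$, $\|E_k\|_{\HS}\le4\eta$, and the bias bound of \eqref{eq:goodT} on $\Theta\cap X_k$. Along a subsequence, $U_k$ and $E_k$ converge in the weak operator topology. All three bounds pass to the limit, so \eqref{eq:goodT} holds in general. Hence $\Gamma(a,b)\le4\eta+2\eta/r\lesssim\tau\varepsilon\ell^{3/2}$. Letting $\varepsilon\downarrow\delta$ proves (b). \qed

\subsection{Proof of Proposition~\ref{prop:kappa}}
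Translates of tight measures are tight. Testing with translates of a function $F\in\Sscr_0$ with $F\ge1$ on $B_1$ shows that all tight measures satisfy
\begin{equation}\label{eq:bounded}
 \nu(z+B_1)\le C_d,\qquad z\in\R^d.
\end{equation}
By polarization, $\int F_1F_2\dd\nu=\int F_1F_2\dd z$ for all complex Schwartz functions whose Fourier transforms have compact support in $B_1$.

\paragraph{Upper bound.}
Let $\Lambda$ be a lattice with $s$ points per unit volume, and $\Lambda^*=\{\xi:\langle\xi,\Lambda\rangle\subset2\pi\mathbb Z\}$. Suppose that $\Lambda^*$ has minimal distance at least $2$. For $F\in\Sscr_0$, the Fourier transform of $F^2$ is supported in $B_2$. By Poisson summation, $s^{-1}\sum_{z\in\Lambda}\delta_z$ is tight. The covolume of $\Lambda^*$ is $(2\pi)^ds$, so such a lattice exists whenever
\begin{equation}\label{eq:lattice}
 s\ge\omega_d/\varrho_d^{\rm lat}.
\end{equation}
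Some translate of $\Lambda$ has at most $s|B_R|$ points in $B_R$. Hence $\kappa_d\le1/\varrho_d^{\rm lat}$.

\paragraph{Lower bound.}
Let $g$ be admissible in the definition of $\varrho_d^{\rm LP}$. Fix $\eta\in(0,1)$ and put $g_\eta(\xi)=g(\xi/(1-\eta))$. Note that $g_\eta\le g(0)$, since $\widehat g\ge0$. Let $F$ be a real Schwartz function with compactly supported Fourier transform, and $F_R(z)=F(z/R)$. Choose a tight $\nu$ with $m(R)$ support points in $B_R$, and consider the finite measure $\nu_R=F_R^2\,\nu$.

For large $R$ and $|\xi|<2(1-\eta)$, the function $F_R(z)e^{-i\langle\xi,z\rangle/2}$ has its spectrum in $B_1$. Integrating its square gives $\widehat{\nu_R}(\xi)=\widehat{F_R^2}(\xi)$. For all other $\xi$ we have $g_\eta(\xi)\le0$. Plancherel's theorem yields
\[
 \int g_\eta|\widehat{\nu_R}|^2\dd\xi\le g(0)(2\pi)^dR^d\int F^4\dd z.
\]
On the other hand, $\widehat g_\eta\ge0$ and the Cauchy--Schwarz inequality give
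\[
 \int g_\eta|\widehat{\nu_R}|^2\dd\xi=\iint\widehat g_\eta(z-z')\dd\nu_R(z)\dd\nu_R(z')\ge(1-\eta)^d\,\widehat g(0)\,\frac{\nu_R(B_R)^2}{m(R)}.
\]
By tightness and \eqref{eq:bounded},
\[
 \nu_R(B_R)\ge R^d\Big(\int F^2\dd z-C\int_{|z|\ge1}F^2\dd z-o(1)\Big),
\]
where $C$ depends only on $d$. Let $R\to\infty$, then let $F$ tend to $\1_{B_1}$ in $L^2\cap L^4$, and then let $\eta\to0$. We obtain
\[
 \liminf_{R\to\infty}\frac{m(R)}{\omega_d|B_R|}\ge\frac{\widehat g(0)}{|B_1|\,g(0)}.
\]
Optimizing over $g$ proves the lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:sites}}\label{s:proofsites}
Fix $\eta\in(0,1)$. Cover $M$ by finitely many small geodesic balls. Make them disjoint by successive subtraction, which produces pieces with null boundaries, and enlarge the pieces slightly. This gives normal coordinate charts $\psi_\alpha$ and smooth functions $\chi_\alpha$, compactly supported in the chart domains, such that
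\[
 \sum_\alpha\chi_\alpha^2=1,\qquad\sum_\alpha\mu(\supp\chi_\alpha)\le1+\eta.
\]
If the balls are small enough, the Riemannian norm $|\xi|_z$ of a covector satisfies $(1+\eta)^{-1}|\xi|\le|\xi|_z\le(1+\eta)|\xi|$ in every chart. The volume density $J_\alpha$ and the sets $U_\alpha=\psi_\alpha(\supp\chi_\alpha)$ then satisfy
\begin{equation}\label{eq:charts}
 J_\alpha\le(1+\eta)^d,\qquad\sum_\alpha|U_\alpha|\le(1+\eta)^{d+1}.
\end{equation}
Put $L'=(1+\eta)^3L$. Given tight measures $\nu_\alpha$, let $\nu_\alpha'(A)=(L')^{-d}\nu_\alpha(L'A)$. Define a measure $w$ on $M$ by
\begin{equation}\label{eq:w}
 \int h\dd w=\sum_\alpha\int_{U_\alpha}\big((\chi_\alpha^2h)\circ\psi_\alpha^{-1}\big)J_\alpha\dd\nu_\alpha'.
\end{equation}
By Lemma~\ref{lem:transplant}, $\|G_L(w)-I\|=O(L^{-k})$ for every $k$. Since $1\in\Pscr_L$, this remains true after normalizing $w$ to mass one.

\paragraph{Choice of the sites.}
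Let $A=L'U_\alpha\subset B_r$, and take $R$ with $|B_R|\le(1+\eta)|B_{R-r}|$. For a tight $\nu$ attaining $m(R)$,
\[
 \int_{B_{R-r}}\#\big((A+z)\cap\supp\nu\big)\dd z\le m(R)|A|.
\]
Some translate $\nu_\alpha$ of $\nu$ therefore has at most $(1+\eta)\kappa_d\omega_d|A|$ support points in $A$. With these choices and \eqref{eq:charts}, the measure $w$ is carried by
\begin{equation}\label{eq:count}
 N\le(1+\eta)^{4d+2}\kappa_d\,\omega_dL^d
\end{equation}
points. Denote its normalized weights by $w_1,\dots,w_N$.

\paragraph{Choice of the multiplicities.}
Assign $\lfloor nw_i\rfloor$ observations to the $i$-th site. At most $N$ observations remain. Distribute them independently, with probabilities proportional to the fractional parts of the $nw_i$. The resulting design has $\Eb G_L(\XX)=G_L(w)$. By \eqref{eq:weyl},
\[
 \Eb\|G_L(\XX)-G_L(w)\|_{\HS}^2\lesssim ND(L)^2/n^2.
\]
Hence there is a design with at most $N$ sites for which $G=G_L(\XX)$ satisfies
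\[
 e_n:=\|G-I\|_{\HS}\lesssim L^{-1}+D(L)^{3/2}/n.
\]
Take $L=L_n$ in setting (A) and $L=(1+\eta)L_n$ in setting (B). In both cases $e_n\to0$.

\paragraph{Bound for the Le Cam distance.}
Let $S\colon\Pscr_L\to\R^n$ be the restriction to $\XX$, so that $S^*S=G$. Put $T=G^{-1}S^*$ and $T'=S\Pi_L$. Their non-zero singular values are the eigenvalues of $G^{-1/2}$ and $G^{1/2}$. Thus both have excess $O(e_n)$, and both have bounded norm. For $f\in\Pscr_L$ we have $T(f|_\XX)=f$ and $T'f=f|_\XX$. Theorem~\ref{thm:general}(a), applied in both directions, gives
\[
 \Delta(\Fexp_n,\Gexp_n)\lesssim e_n+\sqrt n\,\sup_{f\in\Theta}\|f-\Pi_Lf\|_\infty.
\]
The last term vanishes in setting (A). In setting (B), the Cauchy--Schwarz inequality and \eqref{eq:weyl} bound it by $C\sqrt n\,L^{d/2}e^{-\gamma L}=CL^{d/2}n^{-\eta/2}\to0$. Choosing $\eta$ small in \eqref{eq:count} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:efficiency}}
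We use the same charts, and put $s=n/(1+\eta)^{d+1}$. If $\eta$ is small and $L$ is large, the hypothesis gives $s/(L')^d\ge\omega_d/\varrho_d^{\rm lat}$. By \eqref{eq:lattice}, we may then take each $\nu_\alpha'$ to be $s^{-1}$ times the counting measure of a translated lattice with $s$ points per unit volume. We choose the translate to have at most $s|U_\alpha|$ points in $U_\alpha$.

By \eqref{eq:charts}, the sum \eqref{eq:w} has at most $n$ terms, and each has weight at most $(1+\eta)^{2d+1}/n$. Take one observation for each term, and add arbitrary points to reach $n$. For $f\in\Pscr_L$, Lemma~\ref{lem:transplant} gives
\[
 \|f\|_n^2\ge(1+\eta)^{-2d-1}\int f^2\dd w\ge(1+\eta)^{-2d-1}(1-o(1))\|f\|^2.
\]
An arbitrarily small perturbation makes the points distinct. Letting $\eta\to0$ slowly proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:non}}

\paragraph{Part (a).}
Write $G=G_L(\XX)$, $D=D(L)$ and $N=N(\XX)$, and let $w$ be the empirical measure of $\XX$. By \eqref{eq:weyl}, $\tr G=(1+o(1))D$. In particular $(\det G)^{1/D}\le1+o(1)$. Suppose that $(\det G)^{1/D}\to1$ along a subsequence. The eigenvalues $g_j$ of $G$ then satisfy $\sum_j(g_j-1-\log g_j)=o(D)$. Since $t-1-\log t\ge c\min\{|t-1|,|t-1|^2\}$, we obtain
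\begin{equation}\label{eq:trace}
 \|G-I\|_1=o(L^d).
\end{equation}
We show that \eqref{eq:trace} forces $\liminf N/D\ge\kappa_d$, by magnifying $w$ around a well-chosen point.

Fix $r_0$ below the injectivity radius and a smooth cutoff $\chi$ that equals $1$ near $0$ and is supported in $[0,r_0)$. Choose orthonormal frames measurably, so that $\exp_x$ is defined on $\R^d$. Let $\nu_x$ be the image of $L^dw$, restricted to the ball of radius $r_0$ about $x$, under $y\mapsto L\exp_x^{-1}y$. For $F\in\Sscr_0$ put
\begin{equation}\label{eq:ux}
 u_x(y)=F(L\exp_x^{-1}y)\,\chi(\dist(x,y)),
\end{equation}
and let $f_x\in\Pscr_L$ be its approximation from Lemma~\ref{lem:test}.

Fix $R>0$ and $\eta\in(0,1)$, and consider three functions of $x\in M$:
\begin{align*}
 c(x)&=\#\{y\in\supp w:\dist(x,y)<R/L\},\\
 h(x)&=L^d\int(1+L\dist(x,y))^{-d-1}\dd w(y),\\
 e_F(x)&=L^d\,|\langle(G-I)f_x,f_x\rangle|.
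\end{align*}
We have $\int c\dd\mu=(1+o(1))N|B_R|L^{-d}$ and $\int h\dd\mu\le C$. By \eqref{eq:decay}, the kernel $(x,y)\mapsto f_x(y)$ has $L^1$ norm $O(L^{-d})$ in each variable. Schur's test gives $\|\int f_x\otimes f_x\dd\mu(x)\|\lesssim L^{-2d}$. Therefore, by \eqref{eq:trace},
\[
 \int e_F\dd\mu\le L^d\,\tr\Big(|G-I|\int f_x\otimes f_x\dd\mu(x)\Big)\lesssim L^{-d}\|G-I\|_1\to0.
\]

Let $(F_j)$ be dense in $\Sscr_0$ for the Schwartz topology. By Markov's inequality, the set where $c\le(1+\eta)\int c\dd\mu$ has measure at least $\eta/2$. The set where $h>4C/\eta$ has measure at most $\eta/4$. A diagonal argument now gives points $x=x_L$ with
\[
 c(x)\le(1+\eta)\int c\dd\mu,\qquad h(x)\le4C/\eta,\qquad e_{F_j}(x)\to0\ \text{ for every }j.
\]
The bound on $h$ shows that $\int(1+|z|)^{-d-1}\dd\nu_x$ stays bounded. Along a further subsequence, $\nu_x$ converges vaguely to a measure $\nu$ with the same bound. For $F=F_j$,
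\begin{align*}
 \int F^2\dd\nu&=\lim L^d\!\int u_x^2\dd w=\lim L^d\!\int f_x^2\dd w\\
 &=\lim L^d\|f_x\|^2=\lim L^d\|u_x\|^2=\int F^2\dd z.
\end{align*}
The second and fourth equalities hold because Lemma~\ref{lem:test} gives $|f_x^2-u_x^2|\le o(1)(1+L\dist(x,\cdot))^{-d-1}$. The third is $e_F(x)\to0$. By density, $\nu$ is tight.

The number of support points in an open ball is lower semicontinuous under vague convergence. Hence
\[
 m(R)\le\liminf c(x_L)\le(1+\eta)\,\omega_d|B_R|\,\limsup N/D.
\]
Since $R$ and $\eta$ are arbitrary, $\limsup N/D\ge\kappa_d$ along every subsequence on which \eqref{eq:trace} holds. This contradicts the hypothesis and proves (a).

\paragraph{Part (b).}
Let $L=(1-\eta)L_n$, with $\eta>0$ so small that $\limsup N(\XX_n)/D(L)<\kappa_d$. By (a), there are $c>0$ and, for large $n$, functions $f\in\Pscr_L$ with $\|f\|=1$ and $\|f\|_n\le1-c$. The function $\sigma f/\sqrt n$ belongs to $\Theta$ for large $n$. This is clear in setting (A). In setting (B) it follows from $e^{\gamma L}/\sqrt n=n^{-\eta/2}\to0$. Applying \eqref{eq:twopoint} to this function and to $0$ gives
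\[
 \delta(\Fexp_n,\Gexp_n)\ge\Phi(1/2)-\Phi((1-c)/2)>0. \qquad\qed
\]

\subsection{Auxiliary results}\label{s:aux}

\subsubsection{Linearizing a Markov kernel}

\begin{lemma}\label{lem:prior}
Let $A,B$ be matrices with the same number of columns and $\|A\|,\|B\|\le1$. Let $g,\xi$ be independent standard Gaussian vectors, and let $Y'$ be generated from $Y=Ag+\xi$ by a Markov kernel. Suppose that the law of $(g,Y')$ is within $\varepsilon\le1/4$, in total variation, of the law of $(g,Bg+\xi')$, where $\xi'$ is standard Gaussian and independent of $g$. Then there is a matrix $U$ with $\|U\|\le1$ and
\[
 \|UA-B\|_{\HS}\le C\varepsilon\log(1/\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $\ell=\log(1/\varepsilon)$. By the minimax theorem,
\[
 \min_{\|U\|\le1}\|UA-B\|_{\HS}=\max_{\|W\|_{\HS}\le1}\big\{\tr(W^*B)-\|WA^*\|_1\big\}.
\]
Fix $W$ with $\|W\|_{\HS}\le1$. Use a maximal coupling conditionally on $g$ to construct $\xi'$ on an extension of the probability space. Then $\xi'$ is standard Gaussian and independent of $g$, and $Y''=Bg+\xi'$ satisfies $\Pb(Y'\ne Y'')\le\varepsilon$. Nothing is assumed about the joint law of $\xi$ and $\xi'$.

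The Gaussian vector $g-A^*\xi$ is uncorrelated with $Y$, and hence independent of $(Y,Y')$. Its covariance is at most $2I$. Conditionally on $(Y,Y')$, the variable
\[
 q=\langle Y',W(g-A^*\xi)\rangle
\]
is therefore centered Gaussian with variance at most $2\|W^*Y'\|^2$. Put
\[
 \mathcal A=\{\|W^*Y'\|^2\le C_1\ell\},\qquad\mathcal B=\mathcal A\cap\{Y'=Y''\}.
\]
Since $\Eb\|W^*Y''\|^2\le2$, \eqref{eq:tails} gives $\Pb(\mathcal B^c)\le2\varepsilon$ for a suitable universal $C_1$. The variable $q\1_{\mathcal A}$ has mean zero and is sub-Gaussian with variance parameter $2C_1\ell$. Consequently,
\begin{equation}\label{eq:q}
 \Eb[q\1_{\mathcal B}]=-\Eb[q\1_{\mathcal A\setminus\mathcal B}]\lesssim\varepsilon\ell.
\end{equation}

Let $WA^*=\sum_js_ju_jv_j^*$ be a singular value decomposition. Then $\sum_js_j^2\le1$ and
\[
 \langle\xi',WA^*\xi\rangle\le\tfrac12\sum_js_j\big(\langle u_j,\xi'\rangle^2+\langle v_j,\xi\rangle^2\big).
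\]
On $\mathcal B$ it follows that $q\ge\tr(W^*B)-\|WA^*\|_1+\Xi$, where
\begin{align*}
 \Xi={}&\big(\langle Y'',Wg\rangle-\tr(W^*B)\big)-\langle Bg,WA^*\xi\rangle\\
 &-\tfrac12\sum_js_j\big(\langle u_j,\xi'\rangle^2-1\big)-\tfrac12\sum_js_j\big(\langle v_j,\xi\rangle^2-1\big).
\end{align*}
The four terms are centered quadratic forms in the Gaussian vectors $(g,\xi')$, $(g,\xi)$, $\xi'$ and $\xi$, respectively. Each has variance at most $3$. By \eqref{eq:tails}, $|\Eb[\Xi\1_{\mathcal B}]|=|\Eb[\Xi\1_{\mathcal B^c}]|\lesssim\varepsilon\ell$. Together with \eqref{eq:q} and $\Pb(\mathcal B)\ge1/2$, this gives $\tr(W^*B)-\|WA^*\|_1\lesssim\varepsilon\ell$.
\end{proof}

\subsubsection{Transplanting tight measures}

\begin{lemma}\label{lem:transplant}
For every $k$ and all $L\ge1$, the measure \eqref{eq:w} satisfies $\|G_L(w)-I\|\le C_kL^{-k}$. The constant does not depend on the tight measures $\nu_\alpha$.
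\end{lemma}

\begin{proof}
We work in one chart and drop $\psi_\alpha$ from the notation. Let $\lambda_j\le L$ and $|\xi|\ge(1+\eta)^2L$. Then $p(z)=|\xi|_z^2-\lambda_j^2\ge c|\xi|^2$ on $U_\alpha$, and every $z$-derivative of $1/p$ is $O(|\xi|^{-2})$. For smooth $v$ supported in $U_\alpha$,
\[
 (-\Delta_M-\lambda_j^2)\big(ve^{-i\langle\xi,z\rangle}\big)=(pv+P_\xi v)\,e^{-i\langle\xi,z\rangle}.
\]
Here $P_\xi$ is a differential operator of order two whose coefficients are $O(|\xi|)$, together with all their derivatives. The left-hand side is orthogonal to $Y_j$. Thus the functional $\mathcal I(v)=\int Y_j\,v\,e^{-i\langle\xi,z\rangle}\dd\mu$ satisfies $\mathcal I(v)=-\mathcal I(P_\xi(v/p))$. Each use of this identity gains a factor $|\xi|^{-1}$. For fixed $v$ we obtain $|\mathcal I(v)|\le C_k|\xi|^{-k}$.

Let $f\in\Pscr_L$ with $\|f\|=1$, and put $F=\chi_\alpha f\sqrt{J_\alpha}\in C_c^\infty(\R^d)$. Taking $v=\chi_\alpha/\sqrt{J_\alpha}$ and summing over $j$ gives
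\[
 |\widehat F(\xi)|\le C_kL^{d/2}|\xi|^{-k}\qquad\text{for }|\xi|\ge(1+\eta)^2L.
\]
Use a smooth even Fourier multiplier to write $F=F^\flat+F^\sharp$, where $\widehat{F^\flat}$ has compact support in $B_{L'}$ and $\widehat{F^\sharp}$ vanishes for $|\xi|\le(1+\eta)^2L$. Then $\|F^\sharp\|_{H^d(\R^d)}=O(L^{-k})$ for every $k$. By \eqref{eq:bounded}, cubes of side $1/L'$ have $\nu_\alpha'$-measure $O((L')^{-d})$. The Sobolev inequality on these cubes yields
\[
 \|F^\sharp\|_{L^2(\nu_\alpha')}\lesssim\|F^\sharp\|_{H^d(\R^d)}.
\]
Tightness gives $\|F^\flat\|_{L^2(\nu_\alpha')}=\|F^\flat\|_{L^2(\R^d)}$. Hence
\[
 \int F^2\dd\nu_\alpha'=\int F^2\dd z+O(L^{-k})=\int\chi_\alpha^2f^2\dd\mu+O(L^{-k}).
\]
Summing over $\alpha$ proves the lemma.
\end{proof}

\subsubsection{Localized test functions}

\begin{lemma}\label{lem:test}
Let $F\in\Sscr_0$, and define $u_x$ by \eqref{eq:ux}. There are functions $f_x\in\Pscr_L$, measurable in $x$, such that $\sup_x\|f_x-u_x\|_\infty\to0$ as $L\to\infty$ and, for every $k$,
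\begin{equation}\label{eq:decay}
 |u_x(y)|+|f_x(y)|\le C_k(1+L\dist(x,y))^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\supp\widehat F\subset B_{1-2\varepsilon}$. Let $\varphi\colon\R\to[0,1]$ be smooth, even, supported in $[-1,1]$ and equal to $1$ on $[0,1-\varepsilon]$. Put $f_x=\sum_j\varphi(\lambda_j/L)\langle u_x,Y_j\rangle Y_j$. The bound \eqref{eq:decay} follows from the decay of $F$ and from \eqref{eq:kernel}.

In the coordinates $z=L\exp_x^{-1}y$, the coefficients of $L^{-2}\Delta_M$ are bounded with all their derivatives. They converge locally uniformly, with all derivatives, to those of the Euclidean Laplacian. For every fixed $k$, uniformly in $x$,
\[
 L^{d/2}\|(L^{-2}\Delta_M)^ku_x\|\to\|\Delta_{\R^d}^kF\|_{L^2(\R^d)}\le(1-2\varepsilon)^{2k}\|F\|_{L^2(\R^d)}.
\]
For $k\ge d$, the Cauchy--Schwarz inequality and a dyadic application of \eqref{eq:weyl} give
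\begin{align*}
 |u_x(y)-f_x(y)|&\le\|(L^{-2}\Delta_M)^ku_x\|\Big(\sum_{\lambda_j\ge(1-\varepsilon)L}(\lambda_j/L)^{-4k}Y_j(y)^2\Big)^{1/2}\\
 &\le C(1-\varepsilon)^{-2k}L^{d/2}\|(L^{-2}\Delta_M)^ku_x\|,
\end{align*}
with $C$ independent of $k$. Therefore
\[
 \limsup_{L\to\infty}\,\sup_x\|u_x-f_x\|_\infty\le C\Big(\frac{1-2\varepsilon}{1-\varepsilon}\Big)^{2k}\|F\|_{L^2(\R^d)}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
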